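# Long-Time Dynamics of the Classical Isotropic Heisenberg Antiferromagnetic Chain: The Two Chiral Sectors and the Lifetime of the Kink

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the long-time motion of long waves of arbitrary amplitude in the classical isotropic antiferromagnetic chain, rigorously and from the lattice equations. A wave of width $\Gamma$ splits into a right mover and a left mover. On the time scale $\Gamma^3$, each converges to a global solution of a nonlocal complex modified Korteweg–de Vries equation. The previously proposed dimer-locked kink sector contains no moving solution of finite energy. Kinks moving at the spin-wave velocity do exist, but only as transients, and their lifetime is of order $\Gamma^3$.

---

A continuum theory obtained by a gradient expansion is reliable only until the neglected terms have had time to act. For a wave extending over $\Gamma$ sites this typically takes a time of order $\Gamma^3$. The standard example is the Fermi–Pasta–Ulam chain, whose long waves first obey the wave equation and later two Korteweg–de Vries (KdV) equations [1,2].

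For the antiferromagnetic chain

$$H=-J\sum_k S_k\cdot S_{k+1},\qquad J<0,\tag{1}$$

the waves of interest have large amplitude, since a kink turns the Néel vector through $\pi$. Mikeska and Haldane [3] obtained the $O(3)$ nonlinear sigma model (NLSM) as the leading continuum description. Balakrishnan and Dandoloff [4] argued formally that there are two low-energy sectors. Sector I is the NLSM. In sector II the spins are locked in antiparallel pairs, and kinks of spin $S$ move at the spin-wave velocity $c$.

The rigorous results known to us concern a two-sublattice continuum model. Shatah and Zeng [5] justified the NLSM for times of order $\Gamma$. Germain and Rousset [6] reached times of order $\Gamma^3$ and found the linear Airy equation, but they require the Néel vector to stay near a fixed direction, which excludes kinks. Galkina, Galkin and Ivanov [7] found planar solitons in a phenomenological continuum model, for one sign of a gradient coefficient.

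In this Letter we treat the lattice itself, with no restriction on the amplitude. We first show that smooth long waves enter sector I and split into two movers. We then prove that sector II has no dynamics, and that no finite-energy structure can keep pace with the velocity $c$ indefinitely. Our main result is that each mover obeys

$$N\times\left(N_{x\tau}+\tfrac13N_{xxxx}\right)=0,\qquad |N|=1,\tag{2}$$

in its own frame, up to any fixed multiple of the time $\Gamma^3$. These two *chiral sectors* replace the decomposition of [4].

The proofs rest on two exact balance laws for the chain. We use them to adapt Kato's weighted smoothing estimates for KdV [8]. As in [6], the limit is obtained from uniform bounds and compactness. Uniqueness is proved in Hasimoto's frame [9].

We set $S$, $|J|$ and the lattice spacing equal to one. Then $c=2$ and

$$\dot S_k=(S_{k-1}+S_{k+1})\times S_k .\tag{3}$$

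This system has unique global solutions, since it is Lipschitz in the supremum norm. Put $\sigma_k=(-1)^k$, $N_k=\sigma_kS_k$, and

$$\begin{gathered}u_k=S_k+S_{k+1},\quad w_k=S_k\times S_{k+1},\quad e_k=1+S_k\cdot S_{k+1},\\ j_k=S_{k-1}\cdot w_k,\quad \alpha_k=e_k-e_{k-1},\quad \beta_k=u_{k-1}\cdot u_k .\end{gathered}\tag{4}$$

The energy above the ground state is $E=\sum e_k$. Vector algebra gives

$$\begin{gathered}|u_k|^2=2e_k,\quad |w_k|^2=2e_k-e_k^2,\quad u_k\cdot w_k=0,\quad j_k=u_{k-1}\cdot w_k=u_k\cdot w_{k-1},\\ 1+S_{k-1}\cdot S_{k+1}=2+\beta_k-e_{k-1}-e_k,\qquad w_{k-1}\cdot w_k=e_{k-1}e_k-\beta_k .\end{gathered}$$

With these, Eq. (3) yields

$$\dot S_k=w_{k-1}-w_k,\qquad \dot u_k=w_{k-1}-w_{k+1},\qquad \dot e_k=j_k-j_{k+1},\tag{5}$$

$$\dot w_k=(1-e_k)(u_{k-1}-u_{k+1})+(\beta_k+\alpha_k)S_k-(\beta_{k+1}-\alpha_{k+1})S_{k+1},\tag{6}$$

$$\dot j_k=w_{k-2}\cdot w_k-w_{k-1}\cdot w_{k+1}-\alpha_k(1+S_{k-1}\cdot S_{k+1})=\Theta_{k-1}-\Theta_k-\alpha_k\beta_k,\tag{7}$$

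where $\Theta_k=w_{k-1}\cdot w_{k+1}+|w_k|^2$. Since $|j_k|\le e_{k-1}+e_k$, an exponentially weighted sum of the $e_k$ that is finite initially stays finite. This justifies the summations by parts below.

The central quantity is $\kappa_k=e_{k-1}+e_k-j_k$, which measures how far the energy current falls short of transport at velocity $c$. With $a_k=u_k-w_{k-1}$ and $b_k=u_{k-1}-w_k$,

$$2\kappa_k=|a_k|^2+e_{k-1}^2=|b_k|^2+e_k^2 .\tag{8}$$

Define also

$$K_k=\kappa_k+\kappa_{k+1},\qquad V_k=w_{k-1}+w_{k+1}-2u_k,\qquad P_k=u_{k-1}+u_{k+1}-2w_k,$$

and the comoving derivative $Df_k=\dot f_k+f_{k+1}-f_{k-1}$. Equations (5) and (7) give the two balance laws

$$De_k=\kappa_{k+1}-\kappa_k,\qquad DK_k=F_{k+1}-F_{k-1}+\mathcal R_k,\tag{9}$$

where $\mathcal R_k=\alpha_k\beta_k+\alpha_{k+1}\beta_{k+1}$ and

$$F_k=K_k-j_k-j_{k+1}+\Theta_k=\tfrac12|V_k|^2+\tfrac12\left(e_{k-1}^2-2e_k^2+e_{k+1}^2\right).\tag{10}$$

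Thus the first flux is nonnegative, and the second is nonnegative up to a second difference.

Next let $\nu_k=(S_k-S_{k+1})/2$. From $w_{k-1}=-S_k\times u_{k-1}$, $w_{k+1}=S_{k+1}\times u_{k+1}$ and $2\nu_k\times w_k=(e_k-2)u_k$ we obtain

$$V_k=-\nu_k\times P_k+\tfrac12u_k\times(u_{k+1}-u_{k-1})-e_ku_k .\tag{11}$$

We need some pointwise bounds. Write $r_k^2=e_{k-1}+e_k+e_{k+1}$, $s_k^2=K_k$ and $v_k=|V_k|$, and let $\lesssim$ hide an absolute constant. Then

$$r_k^2+|u_{k+1}-u_{k-1}|\lesssim s_k,\qquad |\alpha_k|+|\alpha_{k+1}|+|\beta_k|+|\beta_{k+1}|\lesssim r_ks_k .\tag{12}$$

This follows from (8) and the relations $u_{k+1}-u_{k-1}=a_{k+1}-b_k$, $\beta_k=u_k\cdot b_k$, $\beta_{k+1}=u_k\cdot a_{k+1}$ and $(\sqrt{e_k}-\sqrt{e_{k-1}})^2\le\kappa_k$. Furthermore,

$$\begin{aligned}
2\mathcal R_k&=(\alpha_k+\alpha_{k+1})(\beta_k+\beta_{k+1})+(\alpha_{k+1}-\alpha_k)(\beta_{k+1}-\beta_k),\\
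\beta_k+\beta_{k+1}&=e_k(e_{k-1}+e_{k+1})-V_k\cdot w_k,\\
\alpha_{k+1}-\alpha_k&=V_k\cdot u_k+K_k,\\
2(\kappa_{k+1}-\kappa_k)&=V_k\cdot(a_k-b_{k+1})+e_{k+1}^2-e_{k-1}^2,\\
\nu_k\cdot P_k&=\tfrac12(\beta_{k+1}-\beta_k)-\alpha_k-\alpha_{k+1}.
\end{aligned}$$

Together with (11) and (12), these imply

$$|\mathcal R_k|\lesssim r_k^2s_kv_k+r_ks_k^3,\qquad |\kappa_{k+1}-\kappa_k|\lesssim s_kv_k+r_ks_k^2,\qquad |P_k|\lesssim v_k+r_ks_k .\tag{13}$$

The last bound assumes $e_k\le1$, so that $|\nu_k|^2\ge1/2$.

Finally, let $\chi_k=\chi(x_k)$ with $x_k=\epsilon(k-2t)$. Then

$$\frac d{dt}\sum\chi_kf_k=\sum\chi_kDf_k+\sum\left[\chi_{k+1}-\chi_{k-1}-2\epsilon\chi'(x_k)\right]f_k .\tag{14}$$

The bracket equals $\epsilon^3\chi'''/3$ at a point within $\epsilon$ of $x_k$.

**Sector (I):** Let $\epsilon=1/\Gamma$ be small. Take smooth fields $n_0,m_0$ with $|n_0|=1$ and $n_0\cdot m_0=0$, such that $n_0'$ and $m_0$ vanish outside $[-L,L]$. We consider unit spins with

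$$S_k(0)=\sigma_kn_0(\epsilon k)+\epsilon m_0(\epsilon k)+O(\epsilon^2),\tag{15}$$

where the error is uniform and vanishes for $|\epsilon k|>L$. Then $E=O(\epsilon)$. Kinks are the case $n_0(-\infty)=-n_0(+\infty)$.

In the variables $X=\epsilon k$, $T=\epsilon t$, let $n$ solve the NLSM

$$n_{TT}-4n_{XX}=(4|n_X|^2-|n_T|^2)\,n,\qquad n|_{T=0}=n_0,\quad n_T|_{T=0}=4m_0\times n_0 .\tag{16}$$

In one space dimension, smooth data for (16) have a unique global smooth solution [10]. The field $m=\frac14n\times n_T$ satisfies $n_T=4m\times n$ and $m_T=(n\times n_X)_X$.

We now prove a lattice counterpart of [5], with the accuracy needed later. We compare $S_k$, $U_k=u_k/\epsilon$ and $W_k=w_k/\epsilon$ with

$$\tilde S_k=\sigma_kn,\qquad \tilde U_k=2m-\sigma_kn_X,\qquad \tilde W_k=2\sigma_kn\times m-n\times n_X .$$

By (5) and (6), $\partial_TS_k=W_{k-1}-W_k$, $\partial_TU_k=\epsilon^{-1}(W_{k-1}-W_{k+1})$, and

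$$\partial_TW_k=\epsilon^{-1}(U_{k-1}-U_{k+1})+B_kS_k+\epsilon\,C_k .\tag{17}$$

Here $B_k=\epsilon^{-2}(\beta_k+\beta_{k+1}+\alpha_k-\alpha_{k+1})$ is a quadratic polynomial in $U_{k-1},U_k,U_{k+1}$, and $C_k$ is a cubic one.

The tilded fields satisfy all three equations up to errors $O(\epsilon)$ supported in a bounded $X$-interval. For the first two, this follows from the equations for $n_T$ and $m_T$. For the third, note that

$$\tilde B_k=8|m|^2-2|n_X|^2-8\sigma_k\,m\cdot n_X+O(\epsilon).$$

The staggered part of (17) then reduces to (16). Its uniform part reduces to the identity $4m_X-(n\times n_X)_T=-8(m\cdot n_X)n$.

Let

$$\mathcal E=\epsilon\sum(1+e^{\epsilon k})\left(|S_k-\tilde S_k|^2+|U_k-\tilde U_k|^2+|W_k-\tilde W_k|^2\right).$$

On summing by parts, the terms of order $\epsilon^{-1}$ in $d\mathcal E/dT$ leave only differences of the weight, and so contribute $O(\mathcal E)$. While $\sup|U_k-\tilde U_k|\le1$, the other terms are uniformly Lipschitz. Hence $d\mathcal E/dT\le C\mathcal E+C\epsilon^2$, with $\mathcal E(0)\le C\epsilon^2$. Since $\sup|U_k-\tilde U_k|^2\le\mathcal E/\epsilon$, the condition persists for small $\epsilon$. On every bounded $T$-interval we obtain

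$$\mathcal E\le C\epsilon^2,\qquad \sup_k|N_k-n(\epsilon k,\epsilon t)|\le C\epsilon^{1/2}.\tag{18}$$

By (16), $|n_T+2n_X|$ is constant along the lines $X+2T=\text{const}$ [11]. In the region $X+2T\ge L$ the solution is therefore a pure right mover,

$$n=N^{\rm out}(x),\qquad x=X-2T .$$

This defines a smooth outgoing profile $N^{\rm out}$ on the whole line. In that region $m=-\frac12n\times n_X$, so $\tilde U_k-\tilde W_{k-1}=O(\epsilon)$. For $R\ge0$ put $T_R=(L+R+3)/4$. Equations (8) and (18) give

$$\sum_{x_k\ge-R-1}e^{x_k}K_k\le C_R\,\epsilon^3\qquad\text{at } t=T_R/\epsilon .\tag{19}$$

The left mover is treated in the same way, since $k\to-k$ is a symmetry of (3).

**Sector (II):** This sector is defined in [4] by $u_{2i}=0$ for all $i$. Suppose this holds during some time interval. Then $w_{2i}=0$, and (5) gives $w_{2i-1}=w_{2i+1}$. If $E<\infty$, all $w_k$ must vanish. *Every locked solution of finite energy is therefore collinear and static.*

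Locking can be imposed at one instant, by taking $m_0=n_0'/2$ in (15). At that instant $n_T=-2n\times n_X$, which is the sector II equation of [4] for the field $-n$. But $|n_T+2n_X|=|n_T-2n_X|$ for these data, so the locked kink splits into two movers of equal energy.

Dropping the locking condition does not produce a permanent kink of velocity $c$, as the following bound shows.

*Theorem 1. Let $0<E<\infty$, and let $\gamma(t)$ be a $C^1$ path with $\dot\gamma\ge2$. For $t_*\ge E$ and $\ell=(t_*/E)^{1/4}$,*

$$\frac1{t_*}\int_0^{t_*}\sum_{|k-\gamma(t)|\le\ell}e_k^2\,dt\lesssim\left(\frac E{t_*}\right)^{3/4}.\tag{20}$$

*The same holds for $\dot\gamma\le-2$.*

To prove this, use (14) with $f=e$, $1/\ell$ in place of $\epsilon$, and $\chi_k=\tanh[(k-\gamma)/\ell]$. The excess velocity $\dot\gamma-2$ adds a nonpositive term. Put $\psi_k={\rm sech}^2[(k-\gamma)/\ell]$. By (9) and $2\kappa_k\ge e_k^2$, there is an absolute $c_0>0$ with

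$$\frac d{dt}\sum\chi_ke_k\le-\frac{c_0}\ell\sum\psi_ke_k^2+\frac C{\ell^3}\sum\psi_ke_k\le-\frac{c_0}{2\ell}\sum\psi_ke_k^2+\frac {C'}{\ell^4}.$$

The last step uses Young's inequality and $\sum\psi_k\lesssim\ell$. Since $|\sum\chi_ke_k|\le E$, integration gives (20). Reflection gives the case $\dot\gamma\le-2$. ∎

Letting $t_*\to\infty$, we see that the chain has no localized travelling wave of finite energy with speed $\ge c$, whether or not it precesses.

For a quantitative statement, let $\Omega(t)$ be the largest value of $|N_k-N_l|$ among sites within $\Gamma\ge1$ of $\gamma(t)$. A kink in this window has $\Omega\approx2$. Since $|N_{k+1}-N_k|=\sqrt{2e_k}$, Hölder's inequality gives $\Omega^4\lesssim\Gamma^3\sum e_k^2$. If $E\le M/\Gamma$ and $t_*=\Lambda\Gamma^3$ with $\Lambda\ge M$, then

$$\frac1{t_*}\int_0^{t_*}\Omega^4\,dt\lesssim(M/\Lambda)^{3/4}.\tag{21}$$

No kink of energy $O(1/\Gamma)$ can stay in the window for longer than $O(\Gamma^3)$.

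**The chiral sectors:** We now determine what happens on this time scale. Put $\tau=\epsilon^3t$.

Call a continuous unit field $N(x,\tau)$, $\tau\ge0$, *admissible* if $N(+\infty,\tau)$ is independent of $\tau$ and the following holds. For each $\tau_*$ there is a $C$ such that, for all $R\ge0$,

$$\sup_{\tau\le\tau_*}\int_{-\infty}^\infty|N_x|^2dx\le C,\qquad \int_0^{\tau_*}\!\!\int_{-R}^\infty|N_{xx}|^2dx\,d\tau\le C(1+R),\tag{22}$$

$$\sup_{\tau\le\tau_*}\int_{-R}^\infty e^x\left(|N_x|^2+|N_{xx}|^2\right)dx+\int_0^{\tau_*}\!\!\int_{-R}^\infty e^x\left(|N_{xxx}|^2+|N_\tau|^2\right)dx\,d\tau<\infty .\tag{23}$$

For such fields, (2) makes sense in distributions.

*Theorem 2. For any data (15), Eq. (2) has exactly one admissible solution with $N(\cdot,0)=N^{\rm out}$. For every $R\ge0$ and $\tau_*>0$, as $\epsilon\to0$,*

$$\sup\left\{\,|N_k(t)-N(x_k,\epsilon^3t)|\ :\ x_k\ge-R,\ \ T_R/\epsilon\le t\le\tau_*/\epsilon^3\right\}\to0 .\tag{24}$$

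*At each fixed $\tau>0$, locally uniformly in $x$,*

$$u_k/\epsilon+N\times N_x+\sigma_kN_x\to0 .\tag{25}$$

*The mirror statements hold for the left mover.*

The earlier times $t\le T_R/\epsilon$ are covered by (18). The proof has three steps.

*Step 1: uniform bounds.* Write $\langle f\rangle=\epsilon\sum f_k$, $\hat r=r/\epsilon$, $\hat s=s/\epsilon^2$, $\hat v=v/\epsilon^3$ and $\tau_R=\epsilon^2T_R$. Constants may depend on the data and on $\tau_*$, but depend on $R$ only where shown. Energy conservation gives $\langle\hat r^2\rangle\le C$.

Apply (14) to the first law in (9). With $\chi=e^x$, Gronwall's inequality gives

$$\sup_{\tau\le\tau_*}\langle e^x\hat r^2\rangle+\int_0^{\tau_*}\langle e^x\hat s^2\rangle\,d\tau\le C .\tag{26}$$

With $\chi=\log(1+e^{x+R})$, whose third derivative is bounded, we get

$$\int_0^{\tau_*}h\,d\tau\le C(1+R),\qquad h=1+\langle\mathbf 1_{x\ge-R-1}\,\hat s^2\rangle .\tag{27}$$

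Let $\theta$ be smooth and nondecreasing, with $\theta=0$ on $(-\infty,-1]$ and $\theta=1$ on $[0,\infty)$. Take

$$\chi=e^x\theta(x+R),\qquad Y=\langle\chi\hat s^2\rangle,\qquad Z=\langle\chi\hat v^2\rangle .$$

Then $\chi_{k+1}-\chi_{k-1}\ge\epsilon\chi_k$ and $|\chi'''|\le Ce^x$. Apply (14) to the second law in (9), and move the second difference in (10) onto the weight. Using (13) and $e_k^2\le2K_k$, we find

$$\frac{dY}{d\tau}+\frac Z2\le C\langle e^x\hat s^2\rangle+C\langle\chi(\hat r^2\hat s\hat v+\hat r\hat s^3)\rangle .\tag{28}$$

Summing the bound (12) on $\alpha_k$ from $+\infty$ gives

$$\sup_{x\ge-R-1}\hat r^2\le C\langle\mathbf 1_{x\ge-R-1}\,\hat r\hat s\rangle\le Ch^{1/2}.$$

Since $\chi$ is nondecreasing, summing the second bound in (13) in the same way gives

$$\sup\chi\hat s^2\le C\langle\chi(\hat s\hat v+\hat r\hat s^2)\rangle\le C(YZ)^{1/2}+Ch^{1/4}Y .$$

The last term of (28) is therefore at most

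$$Ch^{1/2}(YZ)^{1/2}+Ch^{3/4}Y\le Z/4+ChY .$$

This is linear in $Y$, and $h$ is integrable by (27). No smallness of the data or of $\tau_*$ is needed. Starting from (19), and using (26) and the bound on $P_k$ in (13), we conclude that

$$\sup_{\tau_R\le\tau\le\tau_*}Y+\int_{\tau_R}^{\tau_*}\left(Z+\langle\chi\,|\epsilon^{-3}P|^2\rangle\right)d\tau\le C_R .\tag{29}$$

*Step 2: the limit.* Equations (5) can be rewritten as

$$\dot N_k+\tfrac12(N_{k+2}-N_{k-2})=\tfrac12(\sigma_kP_k+\sigma_{k-1}P_{k-1}),$$

$$\tfrac12(\dot u_{k+1}+\dot u_{k-1})+u_{k+1}-u_{k-1}=\tfrac12(V_{k-1}-V_{k+1}).$$

Sum these against $\varphi_k=\varphi(x_k)$, where $\varphi$ is smooth and compactly supported. Taylor expansion of $\varphi$ alone gives

$$\frac d{d\tau}\langle\varphi_k N_k\rangle=\tfrac43\langle\varphi'''N_k\rangle+\left\langle\frac{\varphi_k+\varphi_{k+1}}2\,\frac{\sigma_kP_k}{\epsilon^3}\right\rangle+O(\epsilon^2),\tag{30}$$

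$$\frac d{d\tau}\left\langle\frac{\varphi_{k-1}+\varphi_{k+1}}2\,U_k\right\rangle=-\tfrac23\langle\varphi'''U_k\rangle+\left\langle\frac{\varphi_{k+1}-\varphi_{k-1}}{2\epsilon}\,\frac{V_k}{\epsilon^3}\right\rangle+O(\epsilon^2).\tag{31}$$

The energy bound gives $|N_k-N_l|\le C|x_k-x_l|^{1/2}$. By (26), $|N_k-n_0(+\infty)|\le Ce^{-x_k/2}$, because the limiting direction at $+\infty$ does not move. By (29) and (30), $\langle\varphi N\rangle$ is equicontinuous on $[\tau_R,\tau_*]$ when $\varphi$ is supported in $x>-R$.

The Arzelà–Ascoli theorem and a diagonal argument now give a subsequence along which (24) holds for all $R,\tau_*$, with some continuous $N$. By (18), $N(\cdot,0)=N^{\rm out}$. By (29), we may also assume that

$$\epsilon^{-3}V_k\rightharpoonup\bar V,\qquad \epsilon^{-3}\sigma_kP_k\rightharpoonup\bar P$$

weakly in $L^2_{\rm loc}$, the sequences being regarded as step functions of $x$.

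Fix $\tau>0$. By (12) and (29), the linear interpolant of $U_k$ on each sublattice $\sigma_k=\sigma$ is bounded in $H^1_{\rm loc}$. Let $U^\sigma$ be any locally uniform limit. The identities

$$u_{k+1}-u_k=\sigma_k(N_{k+2}-N_k),\qquad u_{k+1}-S_k\times u_k=a_{k+1}$$

give $U^{-\sigma}-U^\sigma=2\sigma N_x$ and $U^{-\sigma}=\sigma N\times U^\sigma$. The unique solution is

$$U^\sigma=-A-\sigma N_x,\qquad A=N\times N_x .$$

This proves (25) along the subsequence.

Now divide (11) by $\epsilon^3$. Each product has at most one weakly convergent factor, so we may pass to the limit, using dominated convergence in $\tau$. The last two terms tend to the average over $\sigma$ of $U^\sigma\times U_x^{-\sigma}-|N_x|^2U^\sigma$. This average is

$$A\times A_x-N_x\times N_{xx}+|N_x|^2A=0,$$

as one sees by using $N\cdot N_{xx}=-|N_x|^2$. Equations (11), (30) and (31) thus become

$$\bar V=-N\times\bar P,\qquad \bar P=N_\tau+\tfrac43N_{xxx},\qquad A_\tau-\tfrac23A_{xxx}=\bar V_x .\tag{32}$$

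The limit is admissible. Indeed, $2N_x=U^--U^+$ and

$$u_{k+2}-2u_k+u_{k-2}=P_{k+1}+P_{k-1}+2V_k,$$

so (12), (26), (27), (29) and weak lower semicontinuity give the spatial bounds in (22) and (23). The bound on $N_\tau$ then follows from (32).

Eliminating $\bar V$ and $\bar P$ from (32) yields

$$A_\tau+(N\times N_\tau)_x+\tfrac23\left(N\times N_{xxx}-N_x\times N_{xx}\right)_x=0 .$$

The left side is twice the left side of (2).

*Step 3: uniqueness.* Let $N$ be an admissible solution. Let $f_1$ and $f_2=N\times f_1$ be the orthonormal tangent frame with $\partial_xf_a=-(f_a\cdot N_x)N$ and a fixed limit at $+\infty$. Put

$$f=f_1+if_2,\qquad q=N_x\cdot f,\qquad p=N_\tau\cdot f,\qquad \rho=|q|^2,\qquad \Phi=f_2\cdot\partial_\tau f_1 .$$

Equality of mixed derivatives gives

$$q_\tau=p_x-i\Phi q,\qquad \Phi=\int_x^\infty{\rm Im}(\bar qp)\,dx' .\tag{33}$$

These identities hold for smooth unit fields. They extend to admissible ones by mollifying and normalizing $N$, in view of (23).

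Since $N_{xxxx}\cdot f=q_{xxx}-(\rho q)_x-\frac32\rho_xq$, Eq. (2) integrates to

$$p=\tfrac13(\rho q-q_{xx})+\tfrac12G,\qquad G=-\int_x^\infty q\rho_x\,dx' .\tag{34}$$

Insert this in (33) and use $iq\,{\rm Im}(\bar qq_x)=\rho q_x-\frac12\rho_xq$. The result is a nonlocal complex modified KdV equation:

$$q_\tau+\tfrac13q_{xxx}=q\,(|q|^2)_x+i\Psi q,\qquad \Psi=-\tfrac12\int_x^\infty{\rm Im}(\bar qG)\,dx' .\tag{35}$$

Let $q$ and $\tilde q$ come from two admissible solutions with the same data, and put $\delta=q-\tilde q$. For $\lambda>0$ take

$$\omega=e^x(1+e^{-x})^{-\lambda}\,\theta(x+R),\qquad y=\|\sqrt\omega\,\delta\|_2,\qquad z=\|\sqrt\omega\,\delta_x\|_2 .$$

All norms are now taken over $x\ge-R-1$, and constants depend on $\lambda$ only where shown. We have $\omega'\ge\omega$ and $|\omega'''|\le C_\lambda(\omega+e^{-\lambda R})$. The first inequality implies, for any $g$,

$$\sup_x\sqrt{\omega(x)}\int_x^\infty|g|\le\min\left(\|\sqrt\omega\,g\|_1,\|\sqrt\omega\,g\|_2\right),\qquad \sup\omega|\delta|^2\le2yz .\tag{36}$$

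Put $Q=|q|+|\tilde q|$, $Q_1=|q_x|+|\tilde q_x|$ and $\eta=1+\|Q_1\|_2^2$. By (22),

$$\|Q\|_2\le C,\qquad \|Q\|_\infty\le C\eta^{1/4},\qquad \|G\|_\infty\le C\eta^{3/4},\qquad \int_0^{\tau_*}\eta\,d\tau\le C(1+R).$$

The difference $g=q\rho_x-\tilde q\tilde\rho_x$ satisfies $|g|\le C(Q^2|\delta_x|+QQ_1|\delta|)$. Hence

$$\int\omega|\delta||g|\le C\eta^{1/2}yz,\qquad \|\sqrt\omega\,g\|_1\le C(\eta^{1/4}z+\eta^{3/4}y).$$

By (36), the second estimate also bounds $\sup\sqrt\omega\,|G-\tilde G|$. Applying (36) once more gives

$$\sup\sqrt\omega\,|\Psi-\tilde\Psi|\le y\|G\|_\infty+\|\tilde q\|_2\sup\sqrt\omega\,|G-\tilde G|\le C(\eta^{1/4}z+\eta^{3/4}y).$$

Now take the real scalar product of the equation for $\delta$ with $2\omega\delta$, which (23) permits. The term $i\Psi\delta$ drops out, leaving

$$\frac{d(y^2)}{d\tau}+z^2\le\tfrac13\int\omega'''|\delta|^2+C\eta^{1/2}yz+C\eta^{3/4}y^2 .$$

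It follows that $d(y^2)/d\tau\le(C\eta+C_\lambda)y^2+C_\lambda e^{-\lambda R}$. Since $y(0)=0$,

$$y^2\le C'_\lambda\exp\left[C_1(1+R)-\lambda R\right],\qquad \tau\le\tau_*,$$

with $C_1$ independent of $\lambda$ and $R$. Choose $\lambda>C_1$ and let $R\to\infty$. This gives $q=\tilde q$, and integrating the frame equations from $+\infty$ gives $N=\tilde N$. All subsequences in Step 2 therefore have the same limit, which proves Theorem 2. ∎

We can now compare with the earlier work. Equation (2) has the Lagrangian density

$$\mathcal L=\tfrac12N_x\cdot N_\tau-\tfrac16|N_{xx}|^2,$$

that is, the NLSM in light-cone coordinates with one dispersive correction. At small amplitude (35) reduces to an Airy equation, as in [6].

If $N^{\rm out}$ lies on a great circle, reflection symmetry and uniqueness keep $N$ on that circle. Then $q$ can be taken real, $\Psi=0$, and

$$q_\tau+\tfrac13q_{xxx}=2q^2q_x .$$

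This is the *defocusing* modified KdV equation. It has no localized solitons, and its long-time dispersion was determined by Deift and Zhou [12]. Thus the planar solitons of [7] have no counterpart in this limit of the nearest-neighbour chain.

For nonplanar waves the nonlocal terms cannot be dropped. At $\tau=0$, Eq. (34) gives $p=-\frac12\int_{-\infty}^\infty q\rho_x\,dx$ everywhere behind the wave. This is nonzero, for example, when $q=g_0(x)e^{i\xi x}$ with a bump $g_0\ge0$ and small $\xi\ne0$. The Néel vector then starts to turn at all distances behind the wave. We interpret this as weak backward radiation, whose velocity is infinite on the scale $(x,\tau)$.

Finally, we return to the kink. Choose any kink profile $n_0$ and put $m_0=-\frac12n_0\times n_0'$, so that $N^{\rm out}=n_0$. By (18), (24) and the continuity of $N$, this kink moves at velocity $c$ and keeps its shape, to any prescribed accuracy, for $t\le\tau_0\Gamma^3$. Here $\Gamma$ is large and $\tau_0>0$ is independent of it. By (21), it cannot do so beyond $O(\Gamma^3)$. The isotropic chain therefore supports the kinks of velocity $c$ sought in [4], as transients with lifetime of order $\Gamma^3$.

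The spin found in [4] also survives, as a property of locked initial data. For a locked kink the conserved total spin $\frac12\sum u_k$ equals $\frac12[n_0(+\infty)-n_0(-\infty)]$, which has length $S$.

Three questions are left open. Theorem 2 gives no rate of convergence. It describes each half-line $x\ge-R$, and does not show that a nonplanar mover loses no energy to $x=-\infty$. Theorem 1 does not exclude lattice solitary waves slower than $c$.
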